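\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{all}
\newtheorem{theorem}[all]{Theorem}
\newtheorem{lemma}[all]{Lemma}

\def\R{\mathbb{R}}
\def\LSM{\mathsf{LSM}}
\def\IMP{\mathrm{IMP}}
\def\EQ{\mathrm{EQ}}
\def\calB{\mathcal B}
\def\calC{\mathcal C}
\def\calE{\mathcal E}
\def\calF{\mathcal F}
\def\calG{\mathcal G}
\def\calP{\mathcal P}
\def\calQ{\mathcal Q}
\def\fclone#1{\langle#1\rangle}
\def\fclonelim#1{\langle#1\rangle_\omega}
\def\vece{\boldsymbol e}
\def\vecw{\boldsymbol w}
\def\vecx{\boldsymbol x}
\def\vecy{\boldsymbol y}
\def\vecz{\boldsymbol z}
\def\veczero{\boldsymbol 0}
\def\vecone{\boldsymbol 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Binary functions generate only the polar directions in LSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Write $\calB_k$ for the set of nonnegative real functions on $\{0,1\}^k$.
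Such a function $F$ is log-supermodular (lsm) when
$F(\vecx)F(\vecy)\leq F(\vecx\vee\vecy)F(\vecx\wedge\vecy)$ for all
$\vecx,\vecy$. The lsm functions of all arities form the class $\LSM$.
Let $\IMP(x,y)$ be the indicator of $x\leq y$. The clone
$\fclonelim{\IMP,\calB_1}$, defined precisely in Section~4, is obtained
from $\IMP$ and the unary functions by multiplying, summing out variables
and taking limits. Its members are the limits of unnormalised marginals
of ferromagnetic Ising models with arbitrary external fields.

A function $f:\{0,1\}^n\to\R$ is \emph{polar} (see \cite{bm,bh}) if it is
an affine function plus a nonnegative combination of the monomials
\[ \vecx^A=\prod_{i\in A}x_i\quad\text{and}\quad
   \bar\vecx^A=\prod_{i\in A}(1-x_i),\qquad A\subseteq[n]=\{1,\dots,n\}. \]
It is \emph{graph-representable} if
$f(\vecx)=\max_{\vecy\in\{0,1\}^r}g(\vecx,\vecy)$ for some $r$ and some
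multilinear polynomial $g$ of degree at most two whose quadratic
coefficients are nonnegative.

Answering a question of Bulatov et al.\ \cite{stacs}, McQuillan
\cite{mcq} proved that $\fclonelim{\IMP,\calB_1}\neq\LSM$. He placed the
clone inside a set $\calC$ defined by quadratic inequalities, and found an
lsm function of arity four outside $\calC$. This argument also appears in
\cite{lsm}, together with a proof that the clone contains all lsm
functions of arity three. For the optimisation analogue,
{\v{Z}}ivn{\'y} et al.\ \cite{zivny} determined the graph-representable
functions of arity four. These results do not say what the clone looks
like from arity four on. For the related clone without external fields,
Bulatov et al.\ \cite{clones} remark that membership might even be
undecidable.

We determine the clone at both ends of the temperature scale, in every
arity. The main result (Theorems \ref{tangent} and \ref{roots}) is that
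its tangent cone at the constant function $1$ is exactly the cone of polar
functions. In particular,
\[ e^{tf}\in\fclonelim{\IMP,\calB_1}\text{ for arbitrarily small }t>0
   \quad\Longleftrightarrow\quad f\text{ is polar}. \]
So every supermodular function that is not polar separates the clone from
$\LSM$. The equivalence remains true when any finite subset of $\calC$ is
added to the generators. The other end is easier: the closed cone spanned
by the logarithms of the positive members of the clone consists of the
graph-representable functions (Theorem \ref{cold}). The polar obstruction
excludes functions that lie in $\calC$ and also have graph-representable
logarithms (Theorem \ref{example}).

We do not obtain a membership criterion at intermediate temperatures.
We find the optimal order of the error term in Theorem \ref{tangent} for
arity four (Theorem \ref{four}), but not for larger arities.

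\section{A cone containing the polar functions}

Fix $n\geq2$. Let $\vece_i$ be the $i$th unit vector, and write
$\bar\vecx=\vecone-\vecx$ and $|\vecx|=\sum_ix_i$. For
$f:\{0,1\}^n\to\R$ and $A\subseteq[n]$ define
\[ \partial_Af(\vecx)=\sum_{\vecz\in\{0,1\}^A}(-1)^{|A|-|\vecz|}
   f(\vecz,\vecx_{[n]\setminus A}). \]
M\"obius inversion gives
\begin{equation}\label{mobius}
f=\sum_A\partial_Af(\veczero)\,\vecx^A
 =\sum_A(-1)^{|A|}\partial_Af(\vecone)\,\bar\vecx^A.
\end{equation}
Recall that $f$ is supermodular, meaning that $e^f$ is lsm, exactly when
$\partial_Af\geq0$ for all $A$ of size two.

Let $V$ be the space of real functions on $\{0,1\}^n$ modulo affine
functions, and write $\equiv$ for equality in $V$. Define a Euclidean norm
and a linear functional on $V$ by
\[ \|f\|^2=\sum_{|A|=2}\sum_{\vecx}(\partial_Af(\vecx))^2,\qquad
   D(f)=\sum_{|A|=2}\sum_{\vecx}\partial_Af(\vecx). \]
We write $(f\mid g)$ for the inner product and $\dist$ for the distance.
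If $f$ is supermodular then $\|f\|\leq D(f)$.

Let $\calP\subseteq V$ be the cone of polar functions, and let $\calQ$ be
the cone generated by the products $x_ix_j$. Both are finitely generated,
hence closed. Define
\[ \calE=\{f\in V:\partial_Af\geq0\text{ whenever $|A|$ is even and
   at least two}\}. \]
Then $\calQ\subseteq\calP\subseteq\calE$.

\begin{lemma}\label{criteria}
A function $u\in\calE$ is polar if either of the following holds.
\begin{enumerate}
\item[(a)] There is a sign $s\in\{1,-1\}$ such that $s\,\partial_Au\geq0$
whenever $|A|$ is odd and at least three.
\item[(b)] The restriction of $u$ to $x_1=0$, or to $x_1=1$, is affine.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use the first expansion in \eqref{mobius} if $s=1$ and the second
if $s=-1$.

For (b), the substitution $\vecx\mapsto\bar\vecx$ preserves $\calE$ and
$\calP$, so we may assume that the restriction to $x_1=0$ is affine.
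Subtracting it gives $u=x_1v(x_2,\dots,x_n)$. Let $A$ be nonempty with
$1\notin A$. Then
$\partial_Av=(\partial_Au)|_{x_1=1}=\partial_{A\cup\{1\}}u$. One of $A$
and $A\cup\{1\}$ has even size, so $\partial_Av\geq0$. Expanding $v$ by
\eqref{mobius} shows that $x_1v$ is polar.
\end{proof}

Let $Z$ be the set of nondecreasing functions $\zeta$ on $\{0,1\}^n$ with
\[ \zeta(\veczero)=0,\qquad\zeta(\vecone)=1,\qquad
   \zeta(\vece_i)\leq\zeta(\vecone-\vece_i)\text{ for all $i$}. \]
This set is compact. It does not contain any coordinate function $x_i$, so
each of its members depends on at least two variables.

\begin{lemma}\label{split}
Let $m:\{0,1\}^n\to\R$ be nondecreasing and depend on at least two
variables. Then $m=a+bx_i+\beta\zeta$ for some $i\in[n]$, $a\in\R$,
$b\geq0$, $\beta>0$ and $\zeta\in Z$.
\end{lemma}
\begin{proof}
Put $a=m(\veczero)$. If $m(\vece_i)\leq m(\vecone-\vece_i)$ for all $i$,
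put $b=0$ and $\xi=m-a$. Otherwise choose $i$ with
$b=m(\vece_i)-m(\vecone-\vece_i)>0$ and put $\xi=m-a-bx_i$. Raising $x_i$
always increases $m$ by at least $b$, so $\xi$ is nondecreasing, and for
$j\neq i$ we have
\[ \xi(\vece_j)\leq\xi(\vecone-\vece_i)=\xi(\vece_i)
   \leq\xi(\vecone-\vece_j). \]
In either case $\xi$ is not identically zero. Take $\beta=\xi(\vecone)$
and $\zeta=\xi/\beta$.
\end{proof}

\begin{lemma}\label{positive}
Let $u\in\calE\setminus\calP$ and $\zeta\in Z$, with $\zeta\equiv cu$ for
some $c\in\R$. Suppose that $\partial_A\zeta\geq0$ whenever $|A|$ is odd
and $1\notin A$. Let $\Lambda$ be a linear functional on $V$ that is
positive on $\calP\setminus\{0\}$ and has $\Lambda(\zeta)=0$. Then
$\Lambda(x_1\zeta)>0$. If $c=0$ then also $\Lambda(\zeta^2)>0$.
\end{lemma}
\begin{proof}
If $c=0$ then $\zeta=\sum_jb_jx_j$, where the $b_j$ are nonnegative and at
least two of them are positive. So $x_1\zeta$ and $\zeta^2$ are nonzero
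members of $\calQ$.

If $c>0$, let $v=\zeta|_{x_1=1}$. Then $\partial_Av\geq0$ for every
nonempty $A\subseteq\{2,\dots,n\}$: this is a hypothesis when $|A|$ is
odd, and follows from $u\in\calE$ when $|A|$ is even. Since $u$ is not
polar, Lemma \ref{criteria}(b) shows that $v$ is not constant. By
\eqref{mobius}, $x_1\zeta=x_1v$ is a nonzero member of $\calP$.

If $c<0$, let $v=-\zeta|_{x_1=0}$. In the same way
$(-1)^{|A|}\partial_Av\geq0$ for every nonempty $A$, and $v$ is not
constant. So $x_1\zeta-\zeta=(1-x_1)v$ is a nonzero member of $\calP$, and
$\Lambda(x_1\zeta)=\Lambda(x_1\zeta-\zeta)>0$.
\end{proof}

\section{Eliminating bound variables}

We first recall McQuillan's set. A pinning of a function is obtained by
fixing some of its variables, possibly none. Put
\[ B(F,\vecw)=\sum_{\vecx}(-1)^{\vecx\cdot\vecw}F(\vecx)F(\bar\vecx). \]
Then $\calC$ is the set of nonnegative functions $F$, of any arity, such
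that $B(F',\vecw)\geq0$ for every pinning $F'$ of $F$ and every $0/1$
vector $\vecw$ of the appropriate length. By \cite[Lemmas 2, 4, 6 and
7]{mcq}, $\calC$ contains the lsm functions of arity at most two and is
closed under products, summing out variables, and substituting variables
or constants for variables. It is also closed under limits, being defined
by weak inequalities.

Note that $\calC\subseteq\LSM$. Indeed, given $F\in\calC$ and
$\vecx,\vecy$, a substitution produces a binary $M\in\calC$ whose values
at $00,10,01,11$ are $F(\vecx\wedge\vecy)$, $F(\vecx)$, $F(\vecy)$,
$F(\vecx\vee\vecy)$, and $B(M,(1,1))\geq0$ is the lsm inequality.

Call $(f,m)$ a \emph{pair} if $f\in V$, $m:\{0,1\}^n\to[0,1]$, and the
function
\begin{equation}\label{pair}
G(\vecx,0)=e^{f(\vecx)}(1-m(\vecx)),\qquad G(\vecx,1)=e^{f(\vecx)}m(\vecx)
\end{equation}
belongs to $\calC$. This does not depend on the representative of $f$,
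since changing it multiplies $G$ by positive unary functions. The set of
pairs is closed. In any pair, $e^f=G(\cdot,0)+G(\cdot,1)$ lies in $\calC$,
so $f$ is supermodular. Also $m$ is nondecreasing, because
$G(\vecx,1)G(\vecx',0)\leq G(\vecx',1)G(\vecx,0)$ for $\vecx\leq\vecx'$.

Let $\osc_A(m)$ be the maximum of $|m(\vecx)-m(\vecx')|$ over all
$\vecx,\vecx'$ that agree outside $A$.

\begin{lemma}\label{linearise}
There is a constant $K$, depending only on $n$, such that every pair
$(f,m)$ with $\|f\|\leq1$ satisfies
\begin{align*}
\partial_Af&\geq-K\|f\|^2&&\text{if $|A|$ is even and at least two,}\\
\partial_Am&\geq-K\|f\|\osc_A(m)&&\text{if $|A|$ is odd.}
\end{align*}
\end{lemma}
\begin{proof}
Choose the representative of $f$ that vanishes at $\veczero$ and at each
$\vece_i$, so that $\max|f|=O(\|f\|)$. Let $F=e^f$ and let $G$ be as in
\eqref{pair}. Pin the variables $x_i$ with $i\notin A$ to arbitrary
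values, keeping the same names for the pinned functions. If $|A|$ is even
and at least two then
\[ 0\leq B(F,\vecone)=\sum_{\vecz}(-1)^{|\vecz|}e^{f(\vecz)+f(\bar\vecz)}
   =2\partial_Af+O(\|f\|^2). \]
If $|A|$ is odd then
\begin{align*}
0\leq B(G,\vecone)
&=\sum_{\vecz}(-1)^{|\vecz|}e^{f(\vecz)+f(\bar\vecz)}
  \bigl(m(\bar\vecz)-m(\vecz)\bigr)\\
&=2\partial_Am+O(\|f\|\osc_A(m)).\qedhere
\end{align*}
\end{proof}

Let $h$ be a nondecreasing affine function of $\vecx$. Then
$e^{yh(\vecx)}$ is a product of lsm functions of arity at most two.
Multiplying $G(\vecx,y)$ by it turns the pair $(f,m)$ into the pair
\[ T_h(f,m)=\Bigl(f+\log(1-m+me^h),\ \frac{me^h}{1-m+me^h}\Bigr). \]
We call $T_h$ a \emph{tilt}. Tilts are continuous, and
$T_hT_{h'}=T_{h+h'}$. We will tilt a bound variable until it can be
replaced by a constant or by a free variable. Freezing variables by
exponential tilts is the idea behind stochastic localisation
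\cite{eldan}; here the tilts are chosen by minimising a potential.

For the rest of this section fix a linear functional $L$ on $V$ with
\begin{equation}\label{Lpos}
L(p)\geq2\|p\|\qquad\text{for all }p\in\calP.
\end{equation}
For each integer $k\geq1$ define
\[ \Phi_k(f)=L(f)-\|f\|+kD(f)^{1+1/k}. \]
This function is continuous where $D\geq0$, smooth where $D>0$, and
nonnegative on $\calP$. Let $C$ be one plus the operator norm of $L$. If
$f$ is supermodular and $\Phi_k(f)<0$ then
$kD(f)^{1+1/k}<C\|f\|\leq CD(f)$, so
\begin{equation}\label{small}
0<\|f\|\leq D(f)\leq(C/k)^k.
\end{equation}
Call a pair \emph{$k$-minimal} if no tilt decreases the value of $\Phi_k$
on its first component.

\begin{lemma}\label{minimal}
For all sufficiently large $k$, if $(f,m)$ is a $k$-minimal pair with
$\Phi_k(f)<0$ then $m$ depends on at most one variable.
\end{lemma}
\begin{proof}
Suppose that there is a counterexample $(f_k,m_k)$ for infinitely many
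$k$. We pass to subsequences freely. By Lemma \ref{split}, after renaming
the variables,
\[ m_k=a_k+b_kx_1+\beta_k\zeta_k,\qquad
   b_k\geq0,\quad\beta_k>0,\quad\zeta_k\in Z. \]
Put
\[ \epsilon_k=\|f_k\|,\qquad u_k=f_k/\epsilon_k,\qquad
   r_k=b_k/\beta_k,\qquad\nu_k=\|\zeta_k\|. \]
Then $\epsilon_k\to0$ by \eqref{small}, and $\nu_k$ is bounded. For
$g\in V$ write $g^\perp=g-(u_k\mid g)u_k$. The first and second
derivatives of $\Phi_k$ at $f_k$ in the direction $g$ are
\begin{align*}
\Lambda_k(g)&=L(g)-(u_k\mid g)+(k+1)D(f_k)^{1/k}D(g),\\
\Gamma_k(g)&=-\frac{\|g^\perp\|^2}{\epsilon_k}
   +\frac{k+1}{k}D(f_k)^{1/k-1}D(g)^2.
\end{align*}
By \eqref{small} we have $D(f_k)^{1/k}\leq C/k$ and
$D(f_k)\geq\epsilon_k$. So the functionals $\Lambda_k$ are bounded, and
\begin{equation}\label{hessian}
\epsilon_k\Gamma_k(g)\leq-\|g^\perp\|^2+C'\|g\|^2/k
\end{equation}
for a constant $C'$ independent of $k$. By \eqref{Lpos},
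$\Lambda_k(p)\geq\|p\|$ for all $p\in\calP$.

We now use minimality. The constant tilt $h=t$, for $t$ of either sign,
adds $tm_k+\frac12t^2(m_k-m_k^2)+O(t^3)$ to $f_k$. The tilt $h=tx_1$, for
$t\geq0$, adds $tx_1m_k+O(t^2)$. Hence
\[ \Lambda_k(m_k)=0,\qquad\Lambda_k(x_1m_k)\geq0,\qquad
   \Lambda_k(m_k^2)\leq\Gamma_k(m_k). \]
In $V$ we have $m_k\equiv\beta_k\zeta_k$ and
$x_1m_k\equiv\beta_kx_1\zeta_k$, so
\[ \Lambda_k(\zeta_k)=0\qquad\text{and}\qquad\Lambda_k(x_1\zeta_k)\geq0. \]
Also
$m_k^2\equiv2a_k\beta_k\zeta_k+2b_k\beta_kx_1\zeta_k+\beta_k^2\zeta_k^2$.
Multiplying the third condition by $\epsilon_k/\beta_k^2$ and using
\eqref{hessian} therefore gives
\begin{equation}\label{key}
\|\zeta_k^\perp\|^2+2\epsilon_kr_k\Lambda_k(x_1\zeta_k)
 +\epsilon_k\Lambda_k(\zeta_k^2)\leq C'\nu_k^2/k.
\end{equation}

We may assume that $u_k\to u$, $\Lambda_k\to\Lambda$ and
$\zeta_k\to\zeta\in Z$. These limits satisfy the hypotheses of Lemma
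\ref{positive}, as follows. The functional $\Lambda$ is positive on
$\calP\setminus\{0\}$ and vanishes at $\zeta$. From $\Phi_k(f_k)<0$ we get
$L(u)\leq1=\|u\|$, so $u\notin\calP$ by \eqref{Lpos}. The first inequality
of Lemma \ref{linearise}, divided by $\epsilon_k$, gives $u\in\calE$. If
$|A|$ is odd and $1\notin A$ then $\osc_A(m_k)\leq\beta_k$, so the second
inequality gives $\partial_A\zeta_k\geq-K\epsilon_k$, and hence
$\partial_A\zeta\geq0$. Finally, in \eqref{key} the second term is
nonnegative, while the third term and the right side tend to zero. So
$\zeta_k^\perp\to0$, and $\zeta\equiv cu$ for some $c$. Lemma
\ref{positive} now gives $\Lambda(x_1\zeta)>0$.

We claim that $\nu_k>0$ for large $k$, and that
\begin{equation}\label{littleo}
\|\zeta_k^\perp\|^2+\epsilon_k(1+r_k)=o(\nu_k^2).
\end{equation}
If $c\neq0$ then $\nu_k\to|c|>0$, and \eqref{key} shows that
$\epsilon_kr_k\to0$, so the claim holds. If $c=0$ then Lemma
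\ref{positive} also gives $\Lambda(\zeta^2)>0$. For large $k$ the left
side of \eqref{littleo}, which is positive, is then at most a constant
times the left side of \eqref{key}. So the claim holds in this case too.

By \eqref{littleo}, $\|\zeta_k^\perp\|/\nu_k\to0$. We may therefore assume
that $\zeta_k/\nu_k\to su$ in $V$, where $s\in\{1,-1\}$. Let $|A|$ be odd
and at least three, now allowing $1\in A$. Then
$\partial_Am_k=\beta_k\partial_A\zeta_k$ and
$\osc_A(m_k)\leq b_k+\beta_k$. Lemma \ref{linearise} and \eqref{littleo}
give
\[ \frac{\partial_A\zeta_k}{\nu_k}\geq-\frac{K\epsilon_k(1+r_k)}{\nu_k}
   \longrightarrow0. \]
Hence $s\,\partial_Au\geq0$. By Lemma \ref{criteria}(a), $u$ is polar,
which is a contradiction.
\end{proof}

A \emph{minor} of a function $H$ of arity $a$ is an $n$-ary function
$H(\ell_1(\vecx),\dots,\ell_a(\vecx))$, where each $\ell_j$ is one of the
functions $0,1,x_1,\dots,x_n$.

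\begin{lemma}\label{eliminate}
Let $k$ be large enough for Lemma \ref{minimal}. Let $H\in\calC$ have
arity $n+r$, and suppose that $F(\vecx)=\sum_{\vecy}H(\vecx,\vecy)$ is
positive with $\Phi_k(\log F)<0$. Then there are a positive minor $M$ of
$H$ and a function $q\in\calQ$ such that
\[ \Phi_k(\log M+q)\leq\Phi_k(\log F). \]
\end{lemma}
\begin{proof}
We show by induction on $r$ that $M$ can be taken of the form
$H(\vecx,\ell_1(\vecx),\dots,\ell_r(\vecx))$. The case $r=0$ is immediate.
For $r\geq1$ put
\[ G(\vecx,y)=\sum_{y_2,\dots,y_r}H(\vecx,y,y_2,\dots,y_r). \]
Then $\pi=(\log F,\,G(\cdot,1)/F)$ is a pair. Let $X$ be the closure of
the set of all tilts of $\pi$. It consists of pairs, and every tilt maps
$X$ into itself. By \eqref{small}, the set of $(f,m)\in X$ with
$\Phi_k(f)\leq\Phi_k(\log F)$ is compact. So some $(f,m)\in X$ minimises
$\Phi_k(f)$ over $X$, and this pair is $k$-minimal. By Lemma
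\ref{minimal}, $m=a+bx_i$ with $0\leq a\leq a+b\leq1$.

Take $\ell=1$ if $a>0$, take $\ell=x_i$ if $a=0<b$, and take $\ell=0$ if
$a=b=0$. In each case $p=\ell m+(1-\ell)(1-m)$ is a positive function of
at most one variable, so $\log p\equiv0$.

Choose tilts with $(f_j,m_j)=T_{h_j}\pi\to(f,m)$, and put
$p_j=\ell m_j+(1-\ell)(1-m_j)$. By the definition of a tilt,
\[ G(\vecx,\ell(\vecx))\,e^{\ell(\vecx)h_j(\vecx)}
   =p_j(\vecx)\sum_yG(\vecx,y)e^{yh_j(\vecx)}. \]
Since $p_j\to p$, the right side is positive for large $j$. So
$G(\vecx,\ell(\vecx))$ is positive, and in $V$ we have
\[ \log G(\vecx,\ell(\vecx))+\ell h_j\equiv f_j+\log p_j\longrightarrow f. \]
Each $\ell h_j$ lies in the closed cone $\calQ$. Hence
$f\equiv\log G(\vecx,\ell(\vecx))+q_1$ for some $q_1\in\calQ$. Now put
\[ H'(\vecx,y_2,\dots,y_r)
   =e^{q_1(\vecx)}H(\vecx,\ell(\vecx),y_2,\dots,y_r). \]
This function is in $\calC$. Its sum over $y_2,\dots,y_r$ is positive, and
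the logarithm of that sum equals $f$ in $V$. Apply the induction
hypothesis to $H'$, and add $q_1$ to the resulting member of $\calQ$.
\end{proof}

\section{Application to functional clones}

The following notions come from \cite[Section 2]{lsm}. Let $\calF$ be a
set of nonnegative functions, and let $\EQ_2$ be the indicator of
equality. The functional clone $\fclone\calF$ consists of the functions
\[ F(\vecx)=\sum_{\vecy\in\{0,1\}^r}\prod_{j=1}^s\phi_j(\vecx,\vecy), \]
where each $\phi_j$ is a member of $\calF\cup\{\EQ_2\}$ applied to a list
of the variables, possibly with repetitions. A function belongs to
$\fclonelim\calF$ if it is a pointwise limit of members of
$\fclone{\calF_0}$ for some finite $\calF_0\subseteq\calF$. Commas inside
the brackets denote unions.

\begin{theorem}\label{tangent}
Let $\calF$ be a finite subset of $\calC$, for example $\{\IMP\}$. For all
$n\geq2$ and $\eta>0$ there is $\delta>0$ such that every positive $n$-ary
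function $F\in\fclonelim{\calF,\calB_1}$ with $\|\log F\|\leq\delta$
satisfies
\[ \dist(\log F,\calP)\leq\eta\,\|\log F\|. \]
\end{theorem}
\begin{proof}
Otherwise there are functions $e^{f_j}\in\fclonelim{\calF,\calB_1}$ with
$0<\|f_j\|\to0$ and $f_j/\|f_j\|\to u\notin\calP$. The limit $u$ is
supermodular. As $\calP$ is a closed convex cone, some linear functional
$L_0$ is nonnegative on $\calP$ and negative at $u$. For large $\lambda$
the functional $L=\lambda L_0+2D$ satisfies \eqref{Lpos} and $L(u)<0$. We
define $\Phi_k$ using this $L$.

The members of $\calF$ have finitely many minors, all of them lsm. A
positive minor of $\EQ_2$ or of a unary function has affine logarithm. So
there is $\gamma>0$ such that every positive minor $M$ of a member of
$\calF\cup\calB_1\cup\{\EQ_2\}$ satisfies
\begin{equation}\label{gap}
\log M\equiv0\qquad\text{or}\qquad D(\log M)\geq\gamma.
\end{equation}
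Fix $k$ large enough for Lemma \ref{minimal} and such that
$(C/k)^k<\gamma$.

Since $L(u)<0$, there is $t>0$ with $\Phi_k(tu)<0$. With
$N_j=\lceil t/\|f_j\|\rceil$ we have $N_jf_j\to tu$ in $V$. The set
$\fclone{\calF,\calB_1}$ is closed under products, so each $e^{N_jf_j}$ is
a limit of its members. Hence there is a positive
$F\in\fclone{\calF,\calB_1}$ with $\Phi_k(\log F)<0$.

Write $F=\sum_{\vecy}\prod_j\phi_j$ and apply Lemma \ref{eliminate} to
$H=\prod_j\phi_j\in\calC$. A positive minor of $H$ is a product of
positive minors $M_j$ of its factors. We obtain $q\in\calQ$ such that
\[ g=q+\sum_j\log M_j\qquad\text{satisfies}\qquad\Phi_k(g)<0. \]
By \eqref{small}, $D(g)<\gamma$. Each summand of $g$ is supermodular, so
\eqref{gap} forces $\log M_j\equiv0$ for all $j$. Thus $g\equiv q$ is
polar and $\Phi_k(g)\geq0$, a contradiction.
\end{proof}

\begin{theorem}\label{roots}
For every $f:\{0,1\}^n\to\R$ the following are equivalent.
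\begin{enumerate}
\item[(a)] $f$ is polar.
\item[(b)] $e^{tf}\in\fclone{\IMP,\calB_1}$ for all $t>0$.
\item[(c)] $e^{tf}\in\fclonelim{\IMP,\calB_1}$ for arbitrarily small $t>0$.
\item[(d)] There is a finite $\calF\subseteq\calC$ such that
$e^{tf}\in\fclonelim{\calF,\calB_1}$ for arbitrarily small $t>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication from (a) to (b) uses a standard construction; compare
\cite[Section 11]{lsm}. The exponential of an affine function is a product
of unary functions, and for $c>0$,
\begin{align*}
\exp(c\,\vecx^A)&=\sum_y(e^c-1)^y\prod_{i\in A}\IMP(y,x_i),\\
\exp(c\,\bar\vecx^A)&=\sum_y(e^c-1)^{1-y}\prod_{i\in A}\IMP(x_i,y).
\end{align*}
Clearly (b) implies (c), and (c) implies (d). Assume (d). Since
$\dist(tf,\calP)=t\dist(f,\calP)$, Theorem \ref{tangent} gives
$\dist(f,\calP)\leq\eta\|f\|$ for every $\eta>0$. So $f$ is polar.
\end{proof}

We turn to large $t$. Let $\calG\subseteq V$ be the set of
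graph-representable functions. The first part of the next proof writes a
log-partition function as an iterated average of maxima, as Hazan and
Jaakkola do in \cite{hj}.

\begin{theorem}\label{cold}
If $f\notin\calG$ then $e^{tf}\notin\fclonelim{\IMP,\calB_1}$ for all
$t>0$. If $f$ is in the interior of $\calG$ then
$e^{tf}\in\fclone{\IMP,\calB_1}$ for all sufficiently large $t$.
Consequently $\calG$ is the smallest closed cone containing the logarithms
of the positive $n$-ary members of $\fclonelim{\IMP,\calB_1}$.
\end{theorem}
\begin{proof}
In each arity the graph-representable functions form a convex cone
containing the affine functions. This cone is closed, by a familiar
merging argument (see \cite{rrlt}). Given a representation $g$ of an
$n$-ary function, choose a maximiser $\vecy(\vecx)$ for each $\vecx$.
Identifying variables $y_i,y_j$ for which $y_i(\cdot)=y_j(\cdot)$ gives a
representation of the same function with $r\leq2^{2^n}$. For each of the
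finitely many choices of such an $r$ and of a map $\vecy(\cdot)$, the
polynomials $g$ maximised by that map form a polyhedral cone, on which the
represented function depends linearly. So the set of graph-representable
functions is a finite union of polyhedral cones.

For real $a,b$ we have
\[ \log(e^a+e^b)=\int_{-\infty}^{\infty}\max(a,b+s)\,
   \frac{e^s}{(1+e^s)^2}\,ds, \]
since both sides have derivative $1/(1+e^{a-b})$ in $b$ and tend to $a$ as
$b\to-\infty$. If $g(\vecz,y)$ is graph-representable then so is
$\max_y(g(\vecz,y)+sy)$ for each $s$, and therefore so is
$\log\sum_ye^{g(\vecz,y)}$. By induction,
$\log\sum_{\vecy}e^{g(\vecx,\vecy)}\in\calG$ for every supermodular
quadratic $g$. Every member of $\fclonelim{\IMP,\calB_1}$ is a limit of
such sums: in each formula, replace the zero values of the factors by a
small positive number. This proves the first assertion.

Now let $f$ be interior to $\calG$. The monomials $\vecx^A$ with
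$|A|\geq2$ form a basis of $V$, so their sum $p$ is interior to $\calP$.
Choose $\eta>0$ and a representation
$f-\eta p=\max_{\vecy\in\{0,1\}^r}g(\cdot,\vecy)$. As $g$ is polar,
$F_t=\sum_{\vecy}e^{tg(\cdot,\vecy)}$ lies in $\fclone{\IMP,\calB_1}$ by
Theorem \ref{roots}. We have
\[ tf-\log F_t=t\eta p-E_t,\qquad\text{where }0\leq E_t\leq r\log2. \]
For large $t$ this function is polar, so $e^{tf}/F_t$, and hence $e^{tf}$,
lies in $\fclone{\IMP,\calB_1}$.

Finally, $\calP\subseteq\calG$ by the first assertion and Theorem
\ref{roots}. So the closed convex set $\calG$ has nonempty interior, and
is the closure of that interior.
\end{proof}

In arity four the two cones differ by a single inequality, and this gives
the optimal order of error in Theorem \ref{tangent} for $\calF=\{\IMP\}$.

\begin{theorem}\label{four}
Let $n=4$. Then $\calP=\{f\in\calG:\partial_{[4]}f\geq0\}$. Every positive
$4$-ary $F\in\fclonelim{\IMP,\calB_1}$ with $\|\log F\|\leq1$ satisfies
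\[ \dist(\log F,\calP)=O(\|\log F\|^2), \]
and the exponent $2$ cannot be increased.
\end{theorem}
\begin{proof}
We already know that $\calP\subseteq\calG\cap\calE$. Conversely, let
$f=\sum_Ac_A\vecx^A$ be graph-representable with $c_{1234}\geq0$. By the
characterisation in \cite{zivny}, with signs reversed, $f$ is supermodular
and $c_{ij}+c_{kl}+c_{ikl}+c_{jkl}\geq0$ whenever $\{i,j,k,l\}=[4]$. The
latter condition says that
\begin{equation}\label{sep}
\partial_Af(\veczero)+\partial_{A'}f(\vecone)-c_{1234}\geq0
\end{equation}
for disjoint sets $A,A'$ of size two. For intersecting sets, \eqref{sep}
follows from supermodularity. Indeed, if $A=\{1,2\}$ then the left side is
$(c_{12}+c_{123})+(c_{12}+c_{124})$ when $A'=A$, and
$(c_{12}+c_{123})+(c_{13}+c_{134})$ when $A'=\{1,3\}$.

We can therefore write $c_{1234}=\alpha+\beta$ with
$0\leq\alpha\leq\partial_Af(\vecone)$ and
$0\leq\beta\leq\partial_Af(\veczero)$ for all $A$ of size two. Then
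$g=f-\alpha\vecx^{[4]}-\beta\bar\vecx^{[4]}$ is supermodular of degree at
most three. Such functions are polar \cite{bm}. To see this, write $g$ as
a quadratic plus, for each triple $A$, a nonnegative multiple of just one
of $\vecx^A$ and $\bar\vecx^A$. The coefficient of $x_ix_j$ in the
quadratic is then $\min_{\vecx}\partial_{\{i,j\}}g(\vecx)\geq0$. So $f$ is
polar.

Now let $f=\log F$, with $F$ as in the statement. Theorem \ref{cold} gives
$f\in\calG$. Lemma \ref{linearise}, applied to the pair $(f,0)$, gives
$\partial_{[4]}f\geq-K\|f\|^2$. Hence $f+K\|f\|^2\vecx^{[4]}$ is polar,
which proves the bound.

For sharpness let $t>0$ and $F=1+e^{2t(|\vecx|-2)}=\sum_ye^{2ty(|\vecx|-2)}$,
which lies in $\fclone{\IMP,\calB_1}$. As $t\to0$,
\[ \log F\equiv\log\cosh(t(|\vecx|-2))
   =\tfrac12t^2(|\vecx|-2)^2-\tfrac1{12}t^4(|\vecx|-2)^4+O(t^6). \]
So $\|\log F\|=\Theta(t^2)$, while $\partial_{[4]}\log F=-2t^4+O(t^6)$.
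\end{proof}

In arity five, polarity is a stronger condition than those coming from
$\calC$ and $\calG$ together.

\begin{theorem}\label{example}
Let $f:\{0,1\}^5\to\R$ take the values $0,0,1,3,9,23$ when
$|\vecx|=0,1,\dots,5$ respectively. Then $f$ is graph-representable, and
for every finite $\calF\subseteq\calC$ and all sufficiently small $t>0$,
\[ e^{tf}\in\calC\setminus\fclonelim{\calF,\IMP,\calB_1}. \]
In particular $\fclonelim{\IMP,\calB_1}\neq\calC$.
\end{theorem}
\begin{proof}
With $g_j(\vecx)=\max_yy(|\vecx|-j)$ we have $f=g_1+g_2+4g_3+8g_4$, so $f$
is graph-representable. The sequence of values of $f$ has second
differences $1,1,4,8$, fourth differences $3,1$, and fifth difference
$-2$.

Let $F'$ be a pinning of $e^{tf}$, and let $\vecw$ have support $A$. If
$A$ is empty then $B(F',\vecw)>0$. If $|A|$ is odd then the terms for
$\vecx$ and $\bar\vecx$ cancel, so $B(F',\vecw)=0$. If $|A|$ is two or
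four then $B(F',\vecw)=2t\sum\partial_Af+O(t^2)$, where the sum runs over
the values of the unpinned variables outside $A$. All terms of this sum
are positive. So $e^{tf}\in\calC$ for small $t$.

The functional
$g\mapsto\partial_{\{1,2\}}g(\veczero)+\partial_{[5]}g(\veczero)$ is
nonnegative on every $\vecx^A$ and every $\bar\vecx^A$. Indeed, the only
negative contribution is from the second term at $\bar\vecx^{[5]}$, where
the total is $1-1$. At $f$ the functional takes the value $1-2<0$. So $f$
is not polar, and Theorem \ref{roots} completes the proof.
\end{proof}

This example shows that $\calF$ cannot be allowed to be infinite in
Theorem \ref{tangent}. Nor can $\calC$ be replaced there by $\LSM$. Let
$S(\vecx)=2^{\max(|\vecx|-2,0)}$ be the function of arity four from
\cite{mcq}. As $\log S$ is nondecreasing and supermodular, $S(\vecx)^y$ is
an lsm function of five variables. With unary weights it defines $1+tS$
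for every $t>0$. But $t^{-1}\log(1+tS)\to S$ as $t\to0$, and $S$ is not
polar because $\partial_{[4]}S=-1$.

\begin{thebibliography}{10}

\bibitem{bm}
A. Billionnet and M. Minoux.
Maximizing a supermodular pseudoboolean function: a polynomial algorithm
for supermodular cubic functions.
\emph{Discrete Appl. Math.}, 12:1--11, 1985.

\bibitem{bh}
E. Boros and P. L. Hammer.
Pseudo-Boolean optimization.
\emph{Discrete Appl. Math.}, 123:155--225, 2002.

\bibitem{stacs}
A. A. Bulatov, M. Dyer, L. A. Goldberg and M. Jerrum.
Log-supermodular functions, functional clones and counting CSPs.
In \emph{STACS 2012}, pages 302--313.

\bibitem{lsm}
A. A. Bulatov, M. Dyer, L. A. Goldberg, M. Jerrum and C. McQuillan.
The expressibility of functions on the Boolean domain, with applications
to counting CSPs.
\emph{J. ACM}, 60(5), 2013. arXiv:1108.5288.

\bibitem{clones}
A. Bulatov, L. A. Goldberg, M. Jerrum, D. Richerby and S. {\v{Z}}ivn{\'y}.
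Functional clones and expressibility of partition functions.
\emph{Theoret. Comput. Sci.}, 687:11--39, 2017. arXiv:1609.07377.

\bibitem{eldan}
R. Eldan.
Thin shell implies spectral gap up to polylog via a stochastic
localization scheme.
\emph{Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{hj}
T. Hazan and T. Jaakkola.
On the partition function and random maximum a-posteriori perturbations.
In \emph{ICML 2012}.

\bibitem{mcq}
C. McQuillan.
LSM is not generated by binary functions.
arXiv:1110.0461, 2011.

\bibitem{rrlt}
S. Ramalingam, C. Russell, L. Ladick{\'y} and P. H. S. Torr.
Efficient minimization of higher order submodular functions using
monotonic Boolean functions.
arXiv:1109.2304, 2011.

\bibitem{zivny}
S. {\v{Z}}ivn{\'y}, D. A. Cohen and P. G. Jeavons.
The expressive power of binary submodular functions.
\emph{Discrete Appl. Math.}, 157:3347--3358, 2009. arXiv:0811.1885.

\end{thebibliography}

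\end{document}
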